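\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\ACA}{\ax{ACA}_0}
\newcommand{\ACAo}{\ax{ACA}_0^\omega}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\ax{CA}_0}
\newcommand{\CAo}[1]{\Pi^1_{#1}\text{-}\ax{CA}_0^\omega}
\newcommand{\Z}{\ax{Z}_2}
\newcommand{\Sus}{\ax{S}}
\newcommand{\VCT}{\ax{VCT}}
\newcommand{\LM}{\ax{LM}}
\newcommand{\BOOT}{\ax{BOOT}}
\newcommand{\WHBU}{\ax{WHBU}}
\newcommand{\AC}{\ax{QF-AC}^{0,1}}
\newcommand{\DC}{\ax{QF-DC}}
\newcommand{\Meas}{\ax{Meas}}
\newcommand{\ol}{\overline}

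\begin{document}
\title[The strength of outer measure]{On the strength of Lebesgue outer measure and the Vitali covering theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strength of Lebesgue outer measure, and of the Vitali covering theorem for arbitrary sets, in higher-order Reverse Mathematics. Both are conservative over arithmetical comprehension, but only because weak systems cannot refute that all sets are measurable. Given dependent choice and \emph{any} non-measurable set, outer measure is equivalent to Kleene's $\exists^3$, and so yields full second-order arithmetic $\Z$, while the covering theorem is equivalent to Feferman's projection principle plus countable choice. For a Vitali set, dependent choice is not needed. If no non-measurable set is assumed, there is a sharp threshold. Over $\CAo{k}$ with $k\le2$, the two principles add no consistency strength. For $k\ge3$, outer measure has exactly the $\Pi^1_4$-consequences of $\Z$, and the covering theorem has exactly those of $\CA{k+1}$. Finally, outer measure computes $\exists^3$ relative to a type two functional $F$, $\exists^2$, and a real if and only if $F$ is not universally measurable.
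\end{abstract}
\maketitle

\section{Introduction}
In measure theory, the first definition is the least innocent one. The outer measure of a set is the infimum of the measures of all open sets that include it, which involves two quantifiers over the reals. Second-order arithmetic avoids this definition by working with codes for measurable objects \cite[X.1]{Sim}.

Normann and Sanders \cite{NS} ask what it costs to do without codes, in the sense of Kohlenbach's \emph{higher-order Reverse Mathematics} (RM) and of Kleene's schemes S1-S9. They isolate a fragment $\WHBU$ of the Vitali covering theorem, connect it to Littlewood's principles, and show that it follows from Kleene's $\exists^3$ but from none of the comprehension functionals $\Sus_k^2$. This is an unprovability result rather than a reversal, and other results point to weakness. Feferman \cite{Fef} gave models of higher-order arithmetic in which all sets are measurable. Kreuzer \cite{Kr} showed that a countably additive extension of Lebesgue measure to all sets is $\Pi^1_2$-conservative over arithmetical comprehension.

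These results leave open the strength of the \emph{classical} theory, in which every set has an outer measure, the covering theorem applies to every set, and some sets are not measurable. Outer measure is only read `comparatively' in \cite[Remark 3.1]{NS}, and $\WHBU$ is only extended to sets that have a measure. The method that works in topology does not apply either. Sanders \cite{San} derives $\exists^3$ from the closure operator by spreading a point over its rational translates, but measure ignores countable sets. In this paper we determine the strength of outer measure, denoted $(\lambda^*)$, and of the covering theorem for arbitrary sets, denoted $\VCT$.

\smallskip

In Section \ref{RM}, we prove a dichotomy (Theorem \ref{dich}). Over $\ACAo$ with quantifier-free dependent choice,
\begin{center}
\emph{if outer measure exists, then either all sets are measurable or $\exists^3$ exists.}
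\end{center}
Likewise, $\VCT$ implies that all sets are measurable or that Feferman's projection principle holds. In particular, outer measure and the existence of a Vitali set are each conservative over $\ACA$, while together they prove $\Z$ (Corollary \ref{expl}).

\smallskip

In Section \ref{cons}, we find the strength of both principles over every level of the comprehension hierarchy, with no assumption on non-measurable sets (Theorems \ref{low} and \ref{high}). Each combination below proves the same $\Pi^1_3$-sentences as the second-order system listed for it, and in the last row the same $\Pi^1_4$-sentences.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & with $(\lambda^*)$ & with $\VCT$\\ \hline
$\CAo{k}$ for $k=0,1,2$ & $\CA{k}$ & $\CA{k}$\\
$\CAo{k}$ for $k\ge3$ & $\Z$ & $\CA{k+1}$
\end{tabular}
\end{center}
The entry for $k=0$ is close to Kreuzer's theorem, and the entry for $k=1$ rests on the measurability of analytic sets, whose strength is determined in \cite{AKY}. The jump at $k=3$ combines the dichotomy with the method of Shelah \cite{Sh} and Raisonnier \cite{Rai}, which we carry out in $\CAo3$.

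\smallskip

In Section \ref{comp}, we show that the type two oracles relative to which outer measure computes $\exists^3$ are exactly those that are not universally measurable (Theorem \ref{oracle}). Section \ref{disc} discusses the foundational consequences.

\section{Preliminaries}
\subsection{Reverse Mathematics}
\subsubsection{Some higher-order systems}
We use the base theory $\ax{RCA}_0^\omega$ of \cite{Koh}, as presented in \cite[\S2]{NS}. The system $\ACAo$ adds Feferman's search operator $\mu^2$, or equivalently $\exists^2$. For $k\ge1$, the system $\CAo{k}$ also has the functional $\Sus_k^2$, which decides $\Sigma^1_k$-formulas with first- and second-order parameters. We read $\CA0$ as $\ACA$ and $\CAo0$ as $\ACAo$.

The axiom $(\exists^3)$ provides a functional that decides $(\exists f^1)(Y(f)=0)$ for all $Y^2$. The system $\Z^\Omega=\ax{RCA}_0^\omega+(\exists^3)$ includes every $\CAo{k}$ and has the same second-order consequences as $\Z$ \cite{Hun}. We also need the following, where $\varphi$ is quantifier-free and may have parameters of any type.
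\begin{itemize}
\item $\BOOT$, Feferman's projection principle: $\{n:(\exists f^1)\varphi(n,f)\}$ exists.
\item $\AC$: if $(\forall n)(\exists f^1)\varphi(n,f)$, there is $(f_n)_{n\in\N}$ with $(\forall n)\varphi(n,f_n)$.
\item $\DC$: if $(\forall f^1)(\exists g^1)\varphi(f,g)$, then every $f_0$ begins a sequence $(f_n)_{n\in\N}$ with $(\forall n)\varphi(f_n,f_{n+1})$.
\end{itemize}
Applying $\BOOT$ to $\Sus_k^2$, or to $\mu^2$ if $k=0$, shows that $\CAo{k}+\BOOT$ proves $\CA{k+1}$.

We use three facts from \cite[V.8 and VII.6]{Sim}. The system $\CA1$ proves $\ax{ATR}_0$ and $\Sigma^1_1$-choice. The system $\CA2$ proves $\Sigma^1_2$-choice and $\Sigma^1_2$-dependent choice. For $k\ge3$, adding $\Sigma^1_k$-choice to $\CA{k}$ yields no new $\Pi^1_4$-sentences.

\subsubsection{Sets and measure}
We work on Cantor space $C=2^\N$ with the product measure $\lambda$. Subsets of $C$ are given by characteristic functions of type two. However, \emph{open} and \emph{closed} sets are always given by second-order codes. We write $\ol xn$ for the first $n$ values of $x$, $[s]$ for the set of extensions of $s$, and $*$ for concatenation.

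We identify $C\times C$ and $C^\N$ with $C$. For the latter, $z$ has the columns $z_n(l)=z(\langle n,l\rangle)$, where the pairing is a bijection with $\langle n,l\rangle\ge l$. For closed $K$, we write $K_x$ for the section obtained by fixing the first factor to be $x$. The function $x\mapsto\lambda(K_x)$ is a decreasing limit of locally constant functions whose integrals tend to $\lambda(K)$. Hence $\ACA$ proves that $U=\{x:\lambda(K_x)<s\}$ is open, and that
\begin{equation}\label{fub}
\lambda(K)\le\lambda(U)s+(1-\lambda(U))t\qquad\text{if }(\forall x)(\lambda(K_x)\le t).
\end{equation}

As in \cite{NS}, `$\lambda^*(E)\ge q$' means that every open superset of $E$ has measure at least $q$, and $E$ is \emph{null} if it has open supersets of arbitrarily small measure. A \emph{null code} is a sequence of open sets $U_j$ with $\lambda(U_j)\le2^{-j}$, and it denotes $\bigcap_jU_j$. The next lemma is standard; see \cite[\S3]{ADR} and \cite{Kr}.

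\begin{lemma}[$\ACA$]\label{arith}
Let $\varphi(x,f)$ be arithmetical. There are closed sets $K\subseteq\{x:\varphi\}$ and $K'\subseteq\{x:\neg\varphi\}$ with $\lambda(K)+\lambda(K')\ge1-2^{-j}$, whose codes are arithmetically definable from $j$ and $f$.
\end{lemma}
\begin{proof}
Use induction on $\varphi$. For $(\exists m)\varphi_m$, take $K_m,K_m'$ with error $2^{-j-m-2}$, put $K'=\bigcap_mK'_m$, and let $K$ be a large enough finite union of the $K_m$.
\end{proof}
Thus arithmetical sets have a measure, which satisfies the usual laws for uniformly arithmetical sequences. The measure, a $G_\delta$-superset of the same measure, and an element if the measure is positive, are arithmetically definable from the parameters.

\subsection{Higher-order computability}
`Computable' refers to Kleene's S1-S9 \cite{LN}, and our metatheory is $\ax{ZFC}$. As an oracle, $\lambda^*$ maps $Y^2$ and $k$ to the integer part of $2^k\lambda^*(\{x\in C:Y(x)=0\})$. A functional $F:\N^\N\to\N$ is \emph{universally measurable} if it is measurable for the completion of every Borel probability measure.

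\section{Reverse Mathematics and outer measure}\label{RM}
\subsection{Introduction}
We study the following two principles.
\begin{princ}[$\lambda^*$]
There is a functional that maps every $E\subseteq C$ to the real $\inf\{\lambda(U):U\text{ is open and }E\subseteq U\}$.
\end{princ}
\begin{princ}[$\VCT$]
For $E\subseteq C$ and $G:C\to\N$, there is a sequence $(x_i)_{i\in\N}$ such that $E\setminus\bigcup\{[\ol{x_i}G(x_i)]:x_i\in E\}$ is null.
\end{princ}
For $E=C$, the sequence in $\VCT$ is the output of a $\Lambda$-functional from \cite[Definition 4.1]{NS}, so $\VCT$ implies $\WHBU$. By binary expansions, both principles are equivalent over $\ACAo$ to their versions for $[0,1]$, with intervals $B(x,\Psi(x))$ as neighbourhoods.

\begin{defi}
A set $E\subseteq C$ is \emph{non-measurable} if there are positive rationals $p_0,p_1,\delta$ such that $p_0+p_1=1$, $\lambda^*(C\setminus E)\ge p_0+2\delta$, and $\lambda^*(E)\ge p_1+2\delta$. The axiom $\LM$ states that there is no non-measurable set.
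\end{defi}
If the two outer measures exist, this just says that their sum exceeds $1$. We proceed as follows.
\begin{itemize}
\item In Section \ref{thick}, we reverse both principles assuming a \emph{thick map}.
\item In Section \ref{nonm}, we obtain a thick map from any non-measurable set.
\item In Section \ref{rais}, we show that $\CAo3$ proves that there is a thick map or there are many models of $\Z$.
\end{itemize}

\subsection{Thick maps}\label{thick}
Lusin and Sierpi\'nski \cite{LS} used the Axiom of Choice to split an interval into continuum many sets of full outer measure. Such a decomposition makes single points visible to measure.
\begin{defi}
A set is \emph{thick} if it meets every closed set of positive measure. A map $h:C\to C$ is \emph{thick} if $h^{-1}(y)$ is thick for every $y\in C$.
\end{defi}

\begin{thm}[$\ACAo$]\label{rev}
We have $(\exists^3)\to(\lambda^*)$ and $[\BOOT+\AC]\to\VCT$. If there is a thick map, both implications reverse.
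\end{thm}
\begin{proof}
Two applications of $\exists^3$ decide whether $E$ has an open superset of measure below a given rational, which yields $(\lambda^*)$. For $\VCT$, use $\BOOT$ to form the set of all $s$ with $(\exists x\in E)(\ol xG(x)=s)$, and use $\AC$ to choose a witness for each. The resulting neighbourhoods cover $E$.

Now let $h$ be thick. Since $\mu^2$ defines a surjection from $C$ onto $\N^\N$, it suffices to treat quantifiers over $C$. For $Y\subseteq C$, the outer measure of $h^{-1}(Y)$ is $0$ if $Y$ is empty, and $1$ otherwise. Hence $(\lambda^*)$ implies $(\exists^3)$.

Given sets $Y_n\subseteq C$, apply $\VCT$ to
\[
E=\{0^n1*z:n\in\N\wedge h(z)\in Y_n\}\quad\text{and}\quad G(0^n1*z)=n+1.
\]
If $Y_n\ne\emptyset$, then $E\cap[0^n1]$ is not null, so some $x_i\in E$ has the form $0^n1*z$. Conversely, any such $x_i$ provides $h(z)\in Y_n$. Thus $\mu^2$ decides which $Y_n$ are non-empty and finds an element in each of those.
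\end{proof}

\subsection{Non-measurable sets}\label{nonm}
First of all, the classical examples yield thick maps without any choice. A \emph{Vitali set} is a subset of $[0,1]$ that meets each coset of $\Q$ in exactly one point.

\begin{lemma}[$\ACAo$]\label{flip}
If there is a Vitali set or a non-principal ultrafilter on $\N$, then there is a thick map.
\end{lemma}
\begin{proof}
Let $+$ be pointwise addition modulo $2$. We first find $A\subseteq C$ and $t_k\in[0^k]$ such that $x\in A\leftrightarrow x+t_k\notin A$ for all $x$ and $k$. An ultrafilter is such a set, with $t_k=0^k11\dots$.

Given a Vitali set and $x\in C$, use $\mu^2$ to find the representative $v$ of the real with expansion $x$. List the binary expansions of the points of $(v+\Q)\cap[0,1]$ in an order that depends only on $v$. Let $s(x)$ be the first one that differs from $x$ in finitely many places. Finite changes of $x$ do not affect $s(x)$. So we may take for $A$ the set of $x$ that differ from $s(x)$ in an odd number of places, with $t_k=0^k100\dots$.

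Put $h(z)(n)=1$ if and only if $z_n\in A$. Fix $y$ and a closed $K$ of positive measure, and define
\[
K[k_0,\dots,k_{n-1}]=\{z:(\forall w\in2^n)(z+(w_0t_{k_0},\dots,w_{n-1}t_{k_{n-1}},0,0,\dots)\in K)\}.
\]
A closed set is approximated in measure by clopen sets, and a given clopen set is invariant under adding $t_k$ to column $n$ once $k$ is large. Hence the measure of $K[k_0,\dots,k_{n-1},k]$ tends to that of $K[k_0,\dots,k_{n-1}]$. By primitive recursion, choose the numbers $k_n$ so that all these measures stay above $\lambda(K)/2$.

By compactness, some $z$ lies in all these sets. Let $z'$ result from adding $t_{k_n}$ to column $n$ whenever $h(z)(n)\ne y(n)$. Then $h(z')=y$, and $z'\in K$ since $K$ is closed.
\end{proof}

Secondly, an arbitrary non-measurable set has no such symmetry, and we use frequencies instead. That frequencies of non-measurable events behave in a maximally non-measurable way was shown by Pruss \cite{Pr}. We need a proof that does not use measurable hulls, which are unavailable in $\ACAo$.

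\begin{lemma}[$\ACAo$]\label{bet}
Let $A_0,A_1\subseteq C$ be disjoint. Let $p_0,p_1,\delta$ be positive rationals with $p_0+p_1=1$ and $\lambda^*(A_i)\ge p_i+2\delta$ for $i=0,1$. Assume $\DC$, or assume that $\CA2$ holds and both sets are $\Sigma^1_2$. Then there is a thick map, defined from $A_1$ and $\mu^2$ by a term.
\end{lemma}
\begin{proof}
Put $u_i=p_i+\delta<1$. For a rational $\eta\in(0,1)$, let
\[
\theta_i=1-\eta(1-u_i)\quad\text{and}\quad\kappa_i=1+\eta u_i .
\]
Then $u_i\theta_i+(1-u_i)\kappa_i=1$, while $\log(\theta_i^{p_i}\kappa_i^{1-p_i})=\eta\delta+O(\eta^2)$. Fix $\eta$ and $\rho>1$ such that $\theta_i^{p_i}\kappa_i^{1-p_i}\ge\rho$ for both $i$, and put $\theta=\min(\theta_0,\theta_1)$.

We claim that for each closed $K$ and each $i$, there is $x$ with
\begin{equation}\label{step}
[x\in A_i\wedge\lambda(K_x)\ge\theta_i\lambda(K)]\quad\text{or}\quad\lambda(K_x)\ge\kappa_i\lambda(K).
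\end{equation}
This is trivial if $\lambda(K)=0$. Otherwise, if there is no such $x$, the open set $U=\{x:\lambda(K_x)<\theta_i\lambda(K)\}$ includes $A_i$, so $\lambda(U)>u_i$. Now \eqref{fub} gives the contradiction
\[
\lambda(K)\le\big(\lambda(U)\theta_i+(1-\lambda(U))\kappa_i\big)\lambda(K)<\lambda(K).
\]

Let $I_0=\{0\}$ and $I_l=[l!,(l+1)!)$ for $l\ge1$. Put $g(z)(l)=1$ if $z_j\in A_1$ for more than $p_1|I_l|$ indices $j\in I_l$, and $g(z)(l)=0$ otherwise. Define
\[
h(z)(n)=\limsup_{l}g(z)(\langle n,l\rangle).
\]
Fix $y$ and a closed $K$ of positive measure, and put $y'(\langle n,l\rangle)=y(n)$. We choose $z_0,z_1,\dots$, where $K^0=K$ and $K^{j+1}=(K^j)_{z_j}$. For $j\in I_l$, we require that $z_j$ satisfies \eqref{step} for $K^j$ and $i=y'(l)$. This is a dependent choice of finite tuples. The relation involved is quantifier-free in $A_0,A_1,\mu^2$, and it is $\Sigma^1_2$ if the two sets are.

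Every $K^j$ has positive measure and $K$ is closed, so $z\in K$. Suppose that $l\ge1$ and $g(z)(l)\ne y'(l)=i$. Then $z_j\in A_i$ for at most $p_i|I_l|$ indices $j\in I_l$; for $i=0$ this uses disjointness. At the other indices in $I_l$, the measure is multiplied by at least $\kappa_i$. Since $|I_l|=l\cdot l!$, we get
\[
1\ge\lambda(K^{(l+1)!})\ge\lambda(K)\,(\theta\rho^{\,l})^{l!}.
\]
This is false for large $l$. Hence $g(z)$ and $y'$ agree in all but finitely many places, and $h(z)=y$.
\end{proof}

Combining Theorem \ref{rev} with Lemmas \ref{flip} and \ref{bet}, we obtain the dichotomy.

\begin{thm}[$\ACAo+\DC$]\label{dich}
If there is a non-measurable set, then
\[
(\lambda^*)\leftrightarrow(\exists^3)\quad\text{and}\quad\VCT\leftrightarrow[\BOOT+\AC].
\]
If there is a Vitali set or a non-principal ultrafilter on $\N$, these equivalences hold without $\DC$.
\end{thm}

\begin{cor}
The principle $\VCT$ is not provable in $\ax{ZF}$. In particular, it does not follow from $\WHBU$, even over $\Z^\Omega$.
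\end{cor}
\begin{proof}
In Cohen's basic model there is a non-principal ultrafilter on $\N$ \cite{HL}, while countable choice for sets of reals fails. Moreover, $\Z^\Omega$ proves $\WHBU$ \cite{NS}.
\end{proof}

\subsection{Constructible reals}\label{rais}
For $a\in C$, let $X_a=C\cap L(a)$. We use the development of the constructible hierarchy in \cite[VII.3--4]{Sim}, where all sets are hereditarily countable. It provides the following in $\CA1$.
\begin{itemize}
\item The statement `$\sigma$ lists $C\cap L_\alpha(a)$ for some $\alpha>\omega$' is $\Sigma^1_2$. We call such $\sigma$ a \emph{level}. The ranges of levels are linearly ordered by inclusion, and their union is $X_a$.
\item (Shoenfield) $\Sigma^1_2$-formulas with parameters in $X_a$ are absolute for $X_a$.
\end{itemize}
We call $X_a$ \emph{enumerable} if it is included in the range of a sequence.

\begin{lemma}\label{refl}
Every $\Pi^1_4$-theorem of $\Z$ is provable from $\CA2$ and the statement that every $X_a$ is enumerable.
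\end{lemma}
\begin{proof}
By $\Sigma^1_2$-comprehension, some sequence lists exactly $X_a$. By $\Sigma^1_2$-choice, $X_a\subseteq L_\alpha(a)$ for some $\alpha$. Any subset of $\N$ that is second-order definable over $X_a$ then lies in $L_{\alpha+2}(a)$, and hence in $X_a$. So $X_a$ is an $\omega$-model of $\Z$ containing $a$.

Let $\Z$ prove $(\forall a)(\exists y)\psi(a,y)$, where $\psi$ is $\Pi^1_2$. Then $X_a$ satisfies $\psi(a,y)$ for some $y\in X_a$, and $\psi(a,y)$ is true by absoluteness.
\end{proof}

Shelah \cite{Sh} proved that a non-measurable $\Sigma^1_3$-set exists if some $X_a$ is uncountable; see \cite{HS} for a version in choiceless set theory. We follow Raisonnier's proof \cite{Rai}, with the usual argument for slaloms \cite{BJ} and Talagrand's argument for rapid filters \cite{Tal}. What we have to add is that a thick \emph{map} results, and that $\CAo3$ suffices although it lacks $\Sigma^1_3$-choice.

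\begin{thm}[$\CAo3$]\label{three}
If some $X_a$ is not enumerable, there is a thick map.
\end{thm}
\begin{proof}
Write $X=X_a$. For a strictly increasing sequence $c=(c_i)_{i\in\N}$, assign pairwise disjoint sets of $i$ coordinates to the pairs $(i,s)$ with $i\ge1$ and $s\in2^{c_i}$. Let $D_{i,s}$ be the set of $z$ that vanish on the coordinates assigned to $(i,s)$. These clopen sets are independent, and $\lambda(D_{i,s})=2^{-i}$. Put
\[
H^c_x=\{z:z\in D_{i,\ol xc_i}\text{ for infinitely many }i\}\quad\text{and}\quad N^c=\textstyle\bigcup_{x\in X}H^c_x.
\]
The sets $H^c_x$ have null codes, uniformly in $x$.

\smallskip\noindent
\emph{Case 1: some $N^c$ is thick.} For a level $\sigma$, let $H_\sigma=\bigcup_jH^c_{\sigma_j}$, which is null. Let $A_0$ be the set of pairs $(z,z')$ such that $z\in H_\sigma$ and $z'\notin H_\sigma$ for some level $\sigma$. Let $A_1$ be its mirror image. Both sets are $\Sigma^1_2$. They are disjoint because the $H_\sigma$ are linearly ordered by inclusion.

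Let $K\subseteq C\times C$ be closed and of positive measure. By \eqref{fub}, the closed set $\{z:\lambda(K_z)\ge\lambda(K)/2\}$ has positive measure. So it contains a point $z$ of some $H_\sigma$, and there is $z'\in K_z\setminus H_\sigma$. Thus $A_0$ is thick, and so is $A_1$ by symmetry. Lemma \ref{bet} now applies.

\smallskip\noindent
\emph{Case 2: every $N^c$ misses a closed set of positive measure.} For closed $T$, let $\Delta(T)$ be the set of positions at which two elements of $T$ first differ. Let $\mathcal R$ consist of all $b\subseteq\N$ for which there are closed sets $T_j$ such that
\[
X\subseteq\textstyle\bigcup_jT_j\quad\text{and}\quad\Delta(T_j)\setminus b\text{ is finite for every }j.
\]
This is a $\Sigma^1_3$-condition, so we may define $h(z)(n)=1$ if and only if $z_n\in\mathcal R$. We show in three steps that $h$ is thick.

First of all, if $b\in\mathcal R$ and $b\setminus b'$ is finite, then $b'\in\mathcal R$. Moreover, any $b,b'\in\mathcal R$ have infinite intersection. Indeed, otherwise the witnesses $T_j,T'_{j'}$ have finite intersections $T_j\cap T'_{j'}$. Each point of such a set is the leftmost point of some $T_j\cap T'_{j'}\cap[u]$, so $X$ would be enumerable.

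Secondly, put $e(i)=\sum_{j\le i+1}j2^j$. We claim that
\begin{equation}\label{rapid}
\text{for every $c$ there is $b\in\mathcal R$ with }(\forall i)\big(|b\cap[0,c_{i+1})|\le e(i)\big).
\end{equation}
Take a closed $Q$ of positive measure that misses $N^c$. Removing the null portions of $Q$, we may assume that $\lambda(Q\cap[u])>0$ whenever $[u]$ meets $Q$. For such $u$, put
\[
S_u(i)=\{s\in2^{c_i}:Q\cap[u]\cap D_{i,s}=\emptyset\}.
\]
By independence, $0<\lambda(Q\cap[u])\le\prod_i(1-2^{-i})^{|S_u(i)|}$. Hence $|S_u(i)|\le2^i$ for all large $i$. For each $x\in X$, there is $u$ with $\ol xc_i\in S_u(i)$ for all large $i$, as otherwise we could build a point of $Q\cap H^c_x$ by successive extensions.

Let $S(i)$ be the union of those $S_u(i)$ that have size at most $2^i$ and for which $u$ has a code below $i$. Then $|S(i)|\le i2^i$, and the closed sets $T_j=\{x:(\forall i>j)(\ol xc_i\in S(i))\}$ cover $X$. Let $b\cap[c_{i-1},c_i)$ consist of the positions in that interval at which two members of $S(i)$ first differ. There are at most $|S(i)|$ of these, and $\Delta(T_j)\setminus b\subseteq[0,c_j)$. This proves \eqref{rapid}.

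Thirdly, fix $y$ and a closed $K$ of positive measure. Put $e'(i)=(i+1)e(i)$. Choose $c$ so fast-growing that the clopen sets $K^i=\{z:[\ol zc_i]\cap K\ne\emptyset\}$ satisfy
\[
\lambda(K^i\setminus K)\le2^{-e'(i)-i-2}\lambda(K).
\]
Take $b$ as in \eqref{rapid} and put $J=\{\langle n,l\rangle:l\in b\wedge l\ge c_n\}$. Then $J$ has no element below $c_0$, and at most $e'(i)$ elements below $c_{i+1}$.

Let $\nu$ be the product measure that gives each coordinate $\langle n,l\rangle\in J$ the value $y(n)$ and is fair elsewhere. We only apply $\nu$ to clopen sets. We have $\nu(K^0)=\lambda(K^0)\ge\lambda(K)$ and
\[
\nu(K^i\setminus K^{i+1})\le2^{e'(i)}\lambda(K^i\setminus K^{i+1})\le2^{-i-2}\lambda(K).
\]
So $\nu(K^i)\ge\lambda(K)/2$ for all $i$. By compactness, there is $z\in K$ with $z_n(l)=y(n)$ whenever $\langle n,l\rangle\in J$. If $y(n)=1$, then $b\setminus z_n$ is finite and $z_n\in\mathcal R$. If $y(n)=0$, then $b\cap z_n$ is finite and $z_n\notin\mathcal R$. Thus $h(z)=y$.
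\end{proof}

\section{Conservation results}\label{cons}
\subsection{Building type structures}
Let $M$ be a model of $\ACA$, possibly non-standard, with numbers $D_0$ and functions $B$. `Arithmetical' now means arithmetically definable in $M$ with parameters. For $G:B\to D_0$, write $G[f]$ for $n\mapsto G(n*f)$.

A class $\F$ of maps $B\to D_0$ is \emph{closed} if it contains the arithmetical maps and, for all $F,G_1,\dots,G_r\in\F$, we have $G_i[f]\in B$ for every $f\in B$ and
\[
f\mapsto F(G_1[f]\oplus\dots\oplus G_r[f])\quad\text{belongs to }\F.
\]
The maps $f\mapsto G[f]$ with $G\in\F$ are called \emph{$\F$-maps}. They include the arithmetical maps $B\to B$ and are closed under joins and composition. The next lemma is in the spirit of Hunter's expansions \cite{Hun}, and uses the function spaces of quasi-Borel spaces \cite{HKSY}.

\begin{lemma}\label{types}
If $\F$ is closed, then $M$ expands to a model of $\ACAo$ whose type two objects are the members of $\F$. This model contains every $\Phi:\F\to B$ such that $f\mapsto\Phi(\lambda g.F(f\oplus g))$ is an $\F$-map for all $F\in\F$.
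\end{lemma}
\begin{proof}
We define domains $D_\sigma$, and sets $P_\sigma$ of maps $B\to D_\sigma$, starting from $P_0=\F$.
\begin{itemize}
\item $D_{\sigma\to\tau}$ consists of all $\phi:D_\sigma\to D_\tau$ with $\phi\circ p\in P_\tau$ for every $p\in P_\sigma$.
\item $P_{\sigma\to\tau}$ consists of all $q:B\to D_{\sigma\to\tau}$ such that $f\mapsto q(u(f))(p(f))$ is in $P_\tau$ for every $p\in P_\sigma$ and every $\F$-map $u$.
\end{itemize}
By induction on $\sigma$, the set $P_\sigma$ contains the constant maps and is closed under precomposition with $\F$-maps.

By induction on a $\lambda$-term of type $\tau$, substituting members of the $P_\sigma$ for its free variables yields a member of $P_\tau$. For application, take $u$ to be the identity. For abstraction, precompose the substituted maps with $u$; constant $u$ shows that the values lie in the right domain. In particular, the combinators are present.

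Unwinding the definitions gives $D_1=B$ and $D_2=\F$, and $P_1$ is the set of $\F$-maps. If $q\in P_2$, then $f\oplus g\mapsto q(f)(g)$ is in $\F$, which yields the claim about $\Phi$. The recursor $\mathbf R_0$ and $\mu^2$ are arithmetically definable, and hence present. Extensionality holds since all objects are functions. Quantifier-free induction holds since $D_1=B$, and $\ax{QF-AC}^{1,0}$ follows from $\mu^2$.
\end{proof}

\subsection{Below the threshold}
For $k\ge1$, let $\Meas_k$ be the following second-order schema.
\begin{quote}
For each $\Sigma^1_k$-formula $\varphi(n,x)$ with parameters, there are closed sets $K_{n,j}$ and a null code $Z$ such that $\varphi(n,x)\leftrightarrow(\exists j)(x\in K_{n,j})$ for all $n$ and all $x\in C\setminus Z$.
\end{quote}

\begin{thm}\label{model}
Every model $M$ of $\ACA$ expands to a model of $\ACAo+(\lambda^*)+\VCT+\LM$. If $M$ satisfies $\Meas_k$, the expansion satisfies $\CAo{k}$.
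\end{thm}
\begin{proof}
Below, $C$ is the Cantor space of $M$. Let $\F$ consist of all $F:B\to D_0$ with the following property: for each arithmetical $X:D_0\times C\to B$, there are an arithmetical $g$ and a null code $Z$ such that
\begin{equation}\label{ae}
F(X(n,x))=g(n,x)\quad\text{for all $n$ and all }x\in C\setminus Z.
\end{equation}
This class is closed. It contains the arithmetical maps. Taking $X(n,x)=n*f$ and any $x\notin Z$ shows that $F[f]\in B$. For $G_i\in\F$, the map $(n,x)\mapsto G_i[X(n,x)]$ agrees with an arithmetical map outside a null code, and we may apply \eqref{ae} for $F$ to the join of these arithmetical maps. We use the expansion from Lemma \ref{types}. If $\Meas_k$ holds, then $\Sus_k^2$ as interpreted in $M$ satisfies \eqref{ae}.

By \eqref{ae}, each set $E$ agrees outside a null code with an arithmetical set $A$. Lemma \ref{arith} gives $\lambda^*(E)=\lambda(A)$ and $\lambda^*(C\setminus E)=1-\lambda(A)$. So all outer measures exist and $\LM$ holds.

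For $(\lambda^*)$, represent each outer measure by its lower dyadic approximations. By Lemma \ref{types}, we must check \eqref{ae} for the map sending $m*f$ to the $m$-th approximation of $\lambda^*(\{x:F(f\oplus x)=0\})$, where $F\in\F$. Let $f(n,u)$ be arithmetical. By \eqref{ae} on $C\times C$, there are an arithmetical $g$ and a null code $Z=\bigcap_jU_j$ with
\[
F(f(n,u)\oplus x)=g(n,u,x)\quad\text{for }(u,x)\notin Z.
\]
The open set of those $u$ with $\lambda((U_{2j})_u)>2^{-j}$ has measure at most $2^{-j}$. So for all $u$ outside a null code, the section $Z_u$ is null. For these $u$, the outer measure in question equals $\lambda(\{x:g(n,u,x)=0\})$, which is arithmetical in $n$ and $u$. Its approximations are therefore as required.

For $\VCT$, the sets $E_s=\{x\in E:\ol xG(x)=s\}$ agree outside one null code $Z$ with uniformly arithmetical sets $A_s$. Lemma \ref{arith} selects $x_s\in A_s\setminus Z$ whenever $\lambda(A_s)>0$. Then $x_s\in E$ and its neighbourhood is $[s]$. The uncovered part of $E$ lies in the union of $Z$ and the null sets among the $A_s$.
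\end{proof}

Next, we treat analytic sets. Their measurability in $\CA1$ is known \cite{AKY}. We need a uniform version with explicit inner approximations, and prove it by a capacitability argument.

Write a $\Sigma^1_1$-set as $A=\{x:(\exists w)(\forall l)R(\ol xl,\ol wl)\}$, where $R$ is closed under initial segments. For $b\in\N^l$, let $Q_b$ be the clopen set of all $x$ such that $R(\ol xl,t)$ holds for some $t\in\N^l$ with $t\le b$ pointwise. For $\beta\in\N^\N$, the closed set $Q_\beta=\bigcap_lQ_{\ol\beta l}$ is included in $A$ by K\"onig's lemma.

\begin{lemma}[$\CA1$]\label{anal}
The real $r=\sup_\beta\lambda(Q_\beta)$ exists, and $A$ is included in a $G_\delta$-set of measure at most $r$. This holds uniformly for sequences of $\Sigma^1_1$-sets, and $\Meas_1$ follows.
\end{lemma}
\begin{proof}
The supremum exists by $\Sigma^1_1$-comprehension. For rational $q>r$, the tree $S=\{b:\lambda(Q_b)>q\}$ is well-founded. By arithmetical transfinite recursion on $S$, we define $G_\delta$-sets $H_b$ of measure at most $q$. If $b\notin S$, put $H_b=Q_b$. If $b\in S$, then $\liminf_iH_{b*i}$ has measure at most $q$ by Fatou's lemma, and we let $H_b$ be its hull from Lemma \ref{arith}.

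Let $w$ witness $x\in A$. By transfinite induction on $S$, we have $x\in H_b$ whenever $\ol w|b|\le b$. Thus $A\subseteq H_{\langle\rangle}$. Intersecting over all $q$ gives the required set $H$. For a sequence of sets, perform the recursions simultaneously.

Finally, $\Sigma^1_1$-choice provides $\beta_j$ with $\sup_j\lambda(Q_{\beta_j})=r$. Then $\bigcup_jQ_{\beta_j}\subseteq A\subseteq H$, and the difference of the outer two sets is arithmetical and null. This yields $\Meas_1$.
\end{proof}

The schema $\Meas_2$ fails in $L$, so we have to add reals. We use the amoeba forcing of Martin and Solovay \cite{MS}. Over a model of second-order arithmetic this is a class forcing, and we verify its preservation properties directly. Recall that over $\ACA$, each $\Pi^1_1$-formula states that a linear ordering, uniformly computable from the parameters, is a well-ordering.

\begin{lemma}\label{amoeba}
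Every countable model $M$ of $\CA2$ has a countable extension $M'$, with the same numbers, such that:
\begin{enumerate}
\item[(a)] $M'$ satisfies $\CA2$, and $\Sigma^1_2$-formulas are absolute between $M$ and $M'$;
\item[(b)] every well-ordering of $M'$ embeds, in $M'$, into a well-ordering of $M$;
\item[(c)] in $M'$, one null code includes all null codes of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{condition} is a set $p\in M$ of binary strings that generates an open set of measure $\lambda(p)<1/2$. Extension is inclusion. Thus $p$ and $q$ are compatible if and only if $p\cup q$ is a condition, which is arithmetical. A class is \emph{open} if it is closed under extension. Let $\mathcal G$ be a filter that meets all dense classes definable in $M$.

\smallskip\noindent
\emph{Traces.} For a finite condition $d$, let $P_d$ consist of all conditions $p\supseteq d$ with $\lambda(p)-\lambda(d)<(1/2-\lambda(d))/2$. These classes cover all conditions, and any two members of $P_d$ are compatible.

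Let $(W_n)_n$ be a $\Sigma^1_2$-definable sequence of open classes. By $\Sigma^1_2$-comprehension and choice, $M$ has countable sets $T_n\subseteq W_n$ containing a member of each non-empty $W_n\cap P_d$, together with witnesses for their membership in $W_n$. We call $T_n$ a \emph{trace} of $W_n$. Every member of $W_n$ is compatible with a member of $T_n$. By genericity, $\mathcal G$ either meets $T_n$ or contains a condition incompatible with all of $T_n$. Hence $\mathcal G$ meets $W_n$ if and only if it meets $T_n$.

\smallskip\noindent
\emph{Names.} A \emph{name} $\tau\in M$ is a sequence of pairs $(T_{n,0},T_{n,1})$ of countable sets of conditions with two properties. Members of $T_{n,0}$ are incompatible with members of $T_{n,1}$, and every condition is compatible with a member of $T_{n,0}\cup T_{n,1}$. Being a name is $\Pi^1_1$. The sets of $M'$ are the sets $\tau^{\mathcal G}=\{n:\mathcal G\text{ meets }T_{n,1}\}$. For $(W_n)_n$ as above, we have
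\begin{equation}\label{star}
\{n:\mathcal G\text{ meets }W_n\}\in M'.
\end{equation}
Indeed, let $T_{n,1}$ be a trace of $W_n$, and let $T_{n,0}$ be a trace of the class of conditions incompatible with all of $T_{n,1}$. In particular, $M\subseteq M'$.

Say that $p$ \emph{decides} $\ol\tau l=s$ if it extends a member of $T_{n,s(n)}$ for each $n<l$. By arithmetical induction on $l$, every condition can be extended to decide $\ol\tau l$ by adjoining finitely many conditions from $\tau$. So all initial segments of $\tau^{\mathcal G}$ are finite sets of $M$, and $M'$ satisfies set induction. A $\Sigma^0_1$-formula $(\exists l)R(n,\ol{\tau^{\mathcal G}}l)$ holds if and only if $\mathcal G$ meets the arithmetical class of conditions that decide a witness. Finitely many parameters are handled by joining their names. By \eqref{star}, $M'$ satisfies $\ACA$.

Say that $p$ \emph{forces} a $\Pi^0_2$-statement $(\forall n)(\exists l)R(n,\ol\tau l)$ if, for each $n$, every extension of $p$ has a further extension that decides a witness for $n$. This is $\Pi^1_1$, because the further extension need only adjoin finitely many conditions from $\tau$. It is dense either to force the statement or to have, for some $n$, no extension deciding a witness. Hence the statement holds in $M'$ if and only if some $p\in\mathcal G$ forces it.

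\smallskip\noindent
\emph{Well-orderings.} Let $\alpha$ be a well-ordering of $M$. Suppose that $p\in\mathcal G$ forces that $\tau$ is a non-empty subset of $\alpha$ with no least element. Then the set of $n$ such that $p$ is compatible with a member of $T_{n,1}$ is such a subset in $M$, which is impossible. So well-orderings are preserved, and hence so are true $\Pi^1_1$-statements.

For (b), let $L=\tau^{\mathcal G}$ be a well-ordering of $M'$. Let $W_n$ be the class of $p$ for which there are a well-ordering $\alpha$ and a name $\pi$ such that $p$ forces the $\Pi^0_2$-statement `$n\in L$ and $\pi$ embeds $L_{\le n}$ into $\alpha$'. These classes are open and $\Sigma^1_2$. The set $I=\{n:\mathcal G\text{ meets }W_n\}$ lies in $M'$. It consists of those $n$ for which $L_{\le n}$ embeds into a well-ordering of $M$, so it is an initial segment of $L$.

List the members of the traces with their data as $(p_j,n_j,\alpha_j,\pi_j)$, and let $\gamma\in M$ be the sum of the $\alpha_j$. For $m\in I$, put
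\[
\pi(m)=\min{}_\gamma\{\pi_j^{\mathcal G}(m):p_j\in\mathcal G\wedge m\le_Ln_j\}.
\]
This map is in $M'$. If $m<_Lm'$ and $j$ attains the minimum for $m'$, then $\pi(m)\le\pi_j^{\mathcal G}(m)<\pi(m')$. So $\pi$ embeds $I$ into $\gamma$. If $n$ were the least element of $L\setminus I$, then $L_{\le n}$ would embed into $\gamma+1$, a contradiction. Hence $I=L$.

\smallskip\noindent
\emph{Proof of \textup{(a)}.} Consider a formula `$(\exists y)(L(n,y,\tau^{\mathcal G})$ is a well-ordering$)$'. By the above, it holds in $M'$ if and only if $\mathcal G$ contains a condition that forces `$\pi$ embeds $L(n,\sigma,\tau)$ into $\alpha$' for some names $\sigma,\pi$ and some well-ordering $\alpha$ of $M$. These conditions form an open $\Sigma^1_2$-class, so \eqref{star} gives $\Sigma^1_2$-comprehension.

True $\Sigma^1_2$-statements pass from $M$ to $M'$ since well-orderings are preserved. Conversely, suppose that one with parameters in $M$ holds in $M'$. By (b), $M'$ satisfies `for some $y$, $L(y)$ embeds into $\alpha$' for a well-ordering $\alpha$ of $M$. This statement is $\Sigma^1_1$, so it holds in $M$.

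\smallskip\noindent
\emph{Proof of \textup{(c)}.} The set $\bigcup\mathcal G$ lies in $M'$ by \eqref{star}. Each of its initial segments is included in a condition, so it generates an open set $U$ with $\lambda(U)\le1/2$. By density, $U$ includes every null code of $M$. The translates of a null code by the finitely supported $t\in C$ are jointly included in a null code. Hence every null code of $M$ is included in $\bigcap_t(U+t)$. This set is invariant under finite changes and has measure at most $1/2$, so it is null by the zero-one law.
\end{proof}

\begin{thm}\label{low}
The system $\CAo{k}+(\lambda^*)+\VCT+\LM$ is conservative over $\CA{k}$ for all second-order sentences if $k\le1$, and for $\Pi^1_3$-sentences if $k=2$.
\end{thm}
\begin{proof}
For $k\le1$, apply Theorem \ref{model} and Lemma \ref{anal}. For $k=2$, let $M^0$ be a countable model of $\CA2$. Iterate Lemma \ref{amoeba} to get $M^0\subseteq M^1\subseteq\dots$, with union $M^\omega$. By (a), $\Sigma^1_2$-formulas are absolute between each $M^i$ and $M^\omega$. So $M^\omega$ satisfies $\CA2$, and a $\Pi^1_3$-sentence that fails in $M^0$ also fails in $M^\omega$. By Theorem \ref{model}, it remains to verify $\Meas_2$ in $M^\omega$.

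Let $\varphi(n,x)$ state that $L(n,x,y)$ is a well-ordering for some $y$, with parameters in $M^i$. For a well-ordering $\alpha$, consider the $\Sigma^1_1$-set
\[
A_{n,\alpha}=\{x:(\exists y)(L(n,x,y)\text{ embeds into }\alpha)\},
\]
with the closed subsets $Q^{n,\alpha}_\beta$ from Lemma \ref{anal}. By finitely many applications of (b), $\varphi(n,x)$ holds in $M^\omega$ if and only if $x\in A_{n,\alpha}$ for some well-ordering $\alpha$ of $M^i$.

We work in $M^i$. By $\Sigma^1_2$-comprehension, the reals $r_n=\sup_{\alpha,\beta}\lambda(Q^{n,\alpha}_\beta)$ exist, where $\alpha$ ranges over well-orderings. By $\Sigma^1_2$-choice, there are sets $K_{n,j}=Q^{n,\alpha_{n,j}}_{\beta_{n,j}}$ with $\sup_j\lambda(K_{n,j})=r_n$. Given $n$ and $\alpha$, let $\alpha'$ be the sum of $\alpha$ and all $\alpha_{n,j}$. By Lemma \ref{anal}, $A_{n,\alpha'}$ lies in a $G_\delta$-set of measure at most $r_n$. This set includes both $A_{n,\alpha}$ and $\bigcup_jK_{n,j}$. Hence there is a null code $Z_{n,\alpha}$ with
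\[
A_{n,\alpha}\subseteq\textstyle\bigcup_jK_{n,j}\cup Z_{n,\alpha}.
\]
This inclusion is $\Pi^1_1$, so it persists to $M^\omega$. By (c), all $Z_{n,\alpha}$ lie in one null code $Z$ of $M^{i+1}$, and these inclusions persist as well. Finally, $K_{n,j}\subseteq A_{n,\alpha_{n,j}}$ holds in $M^\omega$ by K\"onig's lemma. Thus the $K_{n,j}$ and $Z$ are as required by $\Meas_2$.
\end{proof}

\begin{cor}\label{expl}
Over $\ACAo$, each of $(\lambda^*)+\VCT$ and `there is a Vitali set' is conservative over $\ACA$. With a Vitali set, $(\lambda^*)$ proves $\Z$ and $\VCT$ proves $\CA1$.
\end{cor}
\begin{proof}
By Theorems \ref{dich} and \ref{low}, only the conservativity of a Vitali set remains. Let $M$ be a countable model of $\ACA$. Let $\F$ consist of all $F$ such that $n\mapsto F(f_n)$ is in $M$ for every sequence $(f_n)$ in $M$. This class is closed.

Externally, list as $\sigma^0,\sigma^1,\dots$ all sequences in $M$ of reals from $[0,1]$. Represent each coset of $\Q$ by its member $\sigma^i_n$ with $(i,n)$ lexicographically least. Which terms of $\sigma^j$ are equal to representatives is arithmetical in $\sigma^0,\dots,\sigma^j$. So the set of representatives is in $\F$, and Lemma \ref{types} applies.
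\end{proof}
A non-principal ultrafilter behaves similarly. By itself it is $\Pi^1_2$-conservative over $\ACAo$ \cite{KrU}, while with $(\lambda^*)$ it proves $\Z$.

\subsection{Above the threshold}
\begin{thm}\label{high}
Let $k\ge3$.
\begin{enumerate}
\item[(a)] $\CAo{k}+(\lambda^*)$ and $\Z$ prove the same $\Pi^1_4$-sentences.
\item[(b)] $\CAo{k}+\VCT$ and $\CA{k+1}$ prove the same $\Pi^1_4$-sentences.
\end{enumerate}
\end{thm}
\begin{proof}
For the lower bounds, argue by cases in $\CAo{k}$. If every $X_a$ is enumerable, each $\Pi^1_4$-theorem of $\Z$ holds by Lemma \ref{refl}. Otherwise there is a thick map by Theorem \ref{three}. By Theorem \ref{rev}, $(\lambda^*)$ then yields $(\exists^3)$ and $\Z$, while $\VCT$ yields $\BOOT$ and $\CA{k+1}$.

The upper bound in (a) holds because $\Z^\Omega$ proves $(\lambda^*)$. For (b), let $M$ satisfy $\CA{k+1}$ and $\Sigma^1_{k+1}$-choice, and let $\F$ consist of the total maps with a $\Sigma^1_{k+1}$-graph. By choice, $\Sigma^1_{k+1}$-formulas are closed under number quantifiers, so $\F$ is closed. It also contains $\Sus_k^2$. The expansion from Lemma \ref{types} satisfies $\BOOT$ by comprehension and $\AC$ by choice, and hence $\VCT$. Since $\Sigma^1_{k+1}$-choice adds no $\Pi^1_4$-sentences to $\CA{k+1}$, we are done.
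\end{proof}

\section{Computability theory and outer measure}\label{comp}
The map in Lemma \ref{bet} is given by a term, so the dichotomy has a computational form. Here it has an exact converse. The proof of the converse adapts measure-theoretic uniformity \cite{Sa} to arbitrary universally measurable oracles.

\begin{thm}\label{oracle}
For $F:\N^\N\to\N$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is not universally measurable.
\item[(b)] For some real $f$, the functional $\exists^3$ is computable in $\lambda^*$, $F$, $\exists^2$, and $f$.
\end{enumerate}
Moreover, $\exists^3$ is computable in $\lambda^*$, $\exists^2$, and any non-measurable subset of $C$.
\end{thm}
\begin{proof}
The last claim follows from Lemma \ref{bet} and the proof of Theorem \ref{rev}.

Assume (a), and take a Borel probability measure $\nu$ for which some $S=F^{-1}(n)$ is not measurable. Let $X:C\to\N^\N$ be a Borel map with image measure $\nu$. By Lusin's theorem, we may change $X$ on a null set so that it is computable in $\exists^2$ and a real. The set $X^{-1}(S)$ is not measurable. Indeed, otherwise it and its complement would be exhausted in measure by compact sets on which $X$ is continuous, and the images of these would show that $S$ is $\nu$-measurable. This gives (b).

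Now let $F$ be universally measurable. We absorb $\exists^2$ and $f$ into $F$. Let $Y_*$ be constant $1$, and let $Y_y$ agree with $Y_*$ except that $Y_y(y)=0$. It suffices to find $y$ such that no computation from $\lambda^*$ and $F$ returns different values on $Y_*$ and $Y_y$.

Consider Kleene's inductive definition with the oracles $\lambda^*,F,Y_*$ and function arguments $\vec x\in C^k$. We change one clause: an application of $\lambda^*$ terminates as soon as its argument is defined almost everywhere on $C$. The definition remains monotone. Let $\phi^\alpha_e$ be the partial function on $C^k$ computed by stage $\alpha$. Here $e$ codes an index and the numerical arguments.

For countable $\alpha$, all $\phi^\alpha_e$ are measurable partial functions, by induction on $\alpha$. For applications of $F$ this uses universal measurability, and for applications of $\lambda^*$ it uses Fubini's theorem. The domains increase with $\alpha$, so there is a countable $\alpha$ such that $\phi_e^{\alpha+1}=\phi_e^\alpha$ almost everywhere for all $e$ and $k$.

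Call the partial maps $q_e(\vec x)=\lambda n.\phi^\alpha_{e,n}(\vec x)$ \emph{queries}, where $n$ is a further numerical argument. There are countably many queries, and each takes only countably many values with positive probability. Fix $y$ different from all these values. For $k=0$, we regard $C^0$ as a single point of measure one.

There are conull sets $\Gamma_k\subseteq C^k$ on which $\phi^{\alpha+1}_e=\phi^\alpha_e$ for all $e$, and on which no query takes the value $y$. Shrinking them $\omega$ times by Fubini's theorem, we may also assume that:
\begin{itemize}
\item $\bigcup_k\Gamma_k$ is closed under permuting and deleting coordinates;
\item if $\vec x\in\Gamma_k$, then $(x,\vec x)\in\Gamma_{k+1}$ for almost all $x$.
\end{itemize}

Let $Y\in\{Y_*,Y_y\}$ and $\vec x\in\Gamma_k$. We claim that whenever the Kleene computation $\{e\}(\lambda^*,F,Y,\vec x)$ terminates, its value is $\phi^\alpha_e(\vec x)$. We use induction on the computation. As $\phi^{\alpha+1}_e(\vec x)=\phi^\alpha_e(\vec x)$, it suffices to show that the last clause, applied to the values $\phi^\alpha$, gives the same result.

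At an application of $Y$, the argument is a query at $\vec x$ by the induction hypothesis. It differs from $y$, so $Y$ and $Y_*$ agree on it. At an application of $\lambda^*$, the argument agrees with the corresponding $\phi^\alpha_d(\cdot,\vec x)$ almost everywhere on $C$, so the outer measures agree. The other clauses are immediate. The case $k=0$ of the claim refutes (b).
\end{proof}

In the same way, any functional that returns a sequence as in $\VCT$ computes, from $\exists^2$ and any non-measurable set, a choice function for all non-empty $Y\subseteq C$. Apply it to $h^{-1}(Y)$, search for $x_i$ in that set, and return $h(x_i)$.

\section{Discussion and conclusion}\label{disc}
\subsection{The role of dependent choice}
The axiom $\DC$ does not by itself make outer measure strong. The arithmetical maps form a closed class, and the proof of Theorem \ref{model} applies to it. Over a model of $\Sigma^1_1\text{-}\ax{DC}_0$, the resulting expansion satisfies $\DC$. Hence $\ACAo+\DC+(\lambda^*)+\VCT+\LM$ is conservative over the predicative system $\Sigma^1_1\text{-}\ax{DC}_0$. Our proofs use $\DC$ only in Lemma \ref{bet}, and we do not know whether it is needed there.
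\begin{problem}
Does $\ACAo+(\lambda^*)$ prove $\LM\vee(\exists^3)$?
\end{problem}

\subsection{Foundational consequences}
It is argued in \cite[\S5.2]{NS} that second-order arithmetic cannot certify that its codes capture all of measure theory. Our results locate the point at which real strength enters.

The existence of codes has no second-order cost. In the models of Theorem \ref{model}, every function agrees almost everywhere with an arithmetically defined one, and even outer measure is available. These models contradict classical mathematics, as they satisfy $\LM$, and Theorem \ref{dich} shows that this is unavoidable. Every model of $\ACAo+\DC+(\lambda^*)$ satisfies either $\LM$ or all of $\Z$.

From $\CAo3$ onwards, $\LM$ no longer offers a way out, since by Theorem \ref{three} it places every real in a countable $\omega$-model of $\Z$. Thus measure theory can have outer measure and a Vitali set, but not both below the strength of full second-order arithmetic.

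\end{document}
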